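\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of a square-root error bound for linear arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear arboricity $\la(G)$ of a graph $G$ is the least number of colors in an edge coloring of $G$ whose color classes are disjoint unions of paths. Akiyama, Exoo and Harary conjectured that $\la(G)\le\lceil(\Delta+1)/2\rceil$ when $G$ has maximum degree $\Delta$. Using the nibble method, Ferber, Fox and Jain proved that $\la(G)\le\Delta/2+O(\Delta^{2/3-\alpha})$ for some $\alpha>0$, and Lang and Postle reduced the error term to $O(\sqrt\Delta\log^4\Delta)$. We give a two-page proof of the stronger bound $\la(G)\le\Delta/2+O(\sqrt\Delta)$. It replaces the nibble by an exchange argument, and quotes only Chernoff's inequality and the symmetric local lemma. The proof also applies to digraphs, and it yields a randomized polynomial time algorithm.
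\end{abstract}

\section{Introduction}

A graph is a \emph{linear forest} if it is a vertex-disjoint union of paths. Following Harary \cite{Ha}, the \emph{linear arboricity} $\la(G)$ of a graph $G$ is the smallest number of linear forests into which $E(G)$ can be partitioned.

Let $\Delta$ be the maximum degree of $G$. Matchings are linear forests, so Vizing's theorem gives $\la(G)\le\Delta+1$. In the other direction, a linear forest has maximum degree at most $2$ and average degree less than $2$. Hence $\la(G)\ge\Delta/2$, with strict inequality for regular graphs of positive degree. Akiyama, Exoo and Harary \cite{AEH} proposed that the lower bound for regular graphs is the truth.

\begin{conjecture}[The linear arboricity conjecture]
Every graph $G$ of maximum degree $\Delta$ satisfies $\la(G)\le\lceil(\Delta+1)/2\rceil$.
\end{conjecture}

In 1988, Alon \cite{Al} proved that $\la(G)\le\Delta/2+O(\Delta\log\log\Delta/\log\Delta)$, and Alon and Spencer \cite{AS} then lowered the error term to $O(\Delta^{2/3}\log^{1/3}\Delta)$. The main theorem of Ferber, Fox and Jain \cite{FFJ} was the first to improve the exponent. It states that, for some absolute constants $\alpha,C>0$, every $\Delta$-regular graph (and hence every graph of maximum degree $\Delta$) satisfies
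\begin{equation}\label{eq:FFJ}
\la(G)\le\frac\Delta2+C\Delta^{2/3-\alpha}.
\end{equation}
Their proof builds on the analysis of a nibble algorithm for edge coloring in \cite{DGP}. With a different nibble, Lang and Postle \cite{LP} obtained the error term $3\sqrt\Delta\log^4\Delta$ for large $\Delta$, even for the list version of the problem. Both proofs have to keep several random quantities concentrated through many rounds of a coloring process.

More recently, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} used P\'osa rotations to show that $\la(G)\le\Delta/2+O(\log n)$ for graphs on $n$ vertices. This is much stronger when $G$ is not too sparse, but it does not imply \eqref{eq:FFJ}, where $n$ may be arbitrarily large in terms of $\Delta$.

Our purpose is to give a short and elementary proof of \eqref{eq:FFJ}. It works with $\alpha=1/6$.

\begin{theorem}\label{thm:main}
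Every graph $G$ of maximum degree $\Delta$ satisfies
\[
\la(G)\le\frac\Delta2+101\sqrt\Delta.
\]
\end{theorem}

\begin{remark}
As far as we know, an error term $O(\sqrt\Delta)$ for all graphs was previously available only for fractional linear arboricity (see \cite{FRS,CDGHMM}). We have not optimized the constant, and we make no claim about the list version.
\end{remark}

As in \cite{AS}, we work with digraphs. These are finite and have no loops or parallel arcs. For a digraph $D$, let $\Delta(D)$ be the largest of all its in-degrees and out-degrees. Let $\la(D)$ be the smallest number of \emph{directed linear forests}, that is, vertex-disjoint unions of directed paths, that partition its arcs. Shi and Hu \cite{SH} extended the bound of Lang and Postle to this setting. We deduce Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:directed}
For every integer $d\ge0$, every digraph $D$ with $\Delta(D)\le d$ satisfies $\la(D)\le d+100\sqrt d$.
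\end{theorem}

Like the proof in \cite{FFJ}, ours is constructive.

\begin{corollary}\label{cor:algorithm}
Decompositions as in Theorems~\ref{thm:main} and~\ref{thm:directed} can be found by a randomized algorithm in expected polynomial time.
\end{corollary}

\subsection{The general proof scheme}

From now on, paths and cycles in digraphs are directed, and subgraphs are spanning. A subgraph $F$ with $\Delta(F)\le1$ is a vertex-disjoint union of paths and cycles, where a path may be a single vertex. We call such an $F$ \emph{$g$-good} if all its cycles have length at least $g$. A vertex is a \emph{tail} of $F$ if an arc of $F$ leaves it, and a \emph{head} of $F$ if an arc of $F$ enters it.

Let $\Delta(D)\le d$, and let $m\approx\sqrt d/7$ and $g=22m$. We reduce the degree bound by $m-1$ at the cost of $m+1$ directed linear forests, in three steps.
\begin{enumerate}
\item Split the vertices at random into $V_1,\dots,V_m$, so that each in- or out-neighborhood has at most $d-m-g$ vertices outside any one part (Lemma~\ref{lem:partition}).
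\item For $i=1,\dots,m$, remove a $g$-good subgraph $F_i$ that lowers all large in- and out-degrees outside $V_i$ (Lemma~\ref{lem:short}). Each vertex is exempt only once, so the degree bound drops by $m-1$.
\item Break all the cycles of $F_1,\dots,F_m$ by removing a single matching (Lemma~\ref{lem:long}).
\end{enumerate}
We thus waste two forests for every $\Theta(\sqrt d)$ units of degree, and $O(\sqrt d)$ forests in total.

The second step takes the place of the nibble. If short cycles were allowed, it would be a bipartite matching problem, and the usual degree count would verify Hall's condition with $g$ to spare. Forbidding short cycles rules out fewer than $g$ arcs at the end of any given path, so the same count still goes through.

Several ingredients come from earlier work. The third step is Alon's argument for large girth \cite{Al,AS}. Random vertex partitions appear in \cite{AS,FFJ}, as does the plan of avoiding short cycles and then breaking long ones. The closest precedent for the second step is \cite{CDGHMM}, where forests are removed one at a time, their endpoints are moved by rotations in the style of P\'osa \cite{Po}, and the edges leaving the set of reachable endpoints are double counted. What we add is to tolerate long cycles while rotating, and to use the partition to prescribe where paths may end. This reduces the analysis of the rotations to one count, and it removes the dependence on $n$.

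\section{Auxiliary lemmas}

We first state the two standard tools that we use, and then prove one lemma for each step.

\subsection{Probabilistic estimates}

Both of the following can be found in \cite{AS}.

\begin{lemma}[Chernoff's inequality]\label{lem:chernoff}
If $Z$ is a binomial random variable with mean $\mu$, then $\Pr[Z<\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\begin{lemma}[Lov\'asz local lemma]\label{lem:LLL}
Let $a,b$ be positive integers. Consider finitely many independent random variables, and finitely many events of probability at most $p$ each. Suppose that each event is determined by at most $a$ of the variables, and that each variable is used by at most $b$ of the events. If $epab\le1$, then with positive probability none of the events occurs.
\end{lemma}

This is a case of the usual symmetric form, since each event shares a variable with at most $ab-1$ others.

\subsection{Random vertex partitioning}

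\begin{lemma}\label{lem:partition}
Let $d\ge1000$ be an integer, let $m=\lfloor\sqrt d/7\rfloor$, and let $D$ be a digraph with $\Delta(D)\le d$. There is a partition $V(D)=V_1\cup\dots\cup V_m$, possibly with empty parts, such that for every $i$, every vertex has at most $d-23m$ in-neighbors and at most $d-23m$ out-neighbors outside $V_i$.
\end{lemma}

\begin{proof}
Place each vertex in a uniformly random part, independently. If $N$ is a set of at most $d$ vertices, then $|N\setminus V_i|$ is stochastically dominated by $d-Z$, where $Z\sim\Bin(d,1/m)$ has mean $\mu=d/m\ge7\sqrt d\ge49m$. By Lemma~\ref{lem:chernoff},
\[
\Pr\big[|N\setminus V_i|>d-23m\big]\le\Pr[Z<\mu/2]\le e^{-7\sqrt d/8}.
\]
So the event that the conclusion fails at a given vertex has probability at most $p=2me^{-7\sqrt d/8}$. This event is determined by the parts of at most $2d$ vertices, and the part of each vertex is used by at most $2d$ such events. Since $ep(2d)^2\le4d^{5/2}e^{-7\sqrt d/8}<1$ for $d\ge1000$, Lemma~\ref{lem:LLL} applies.
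\end{proof}

\subsection{Avoiding short cycles}

The next lemma is the heart of the argument. It involves no randomness.

\begin{lemma}\label{lem:short}
Let $g,k$ be positive integers, let $D$ be a digraph, and let $X,Y\subseteq V(D)$. Suppose that
\begin{enumerate}
\item every vertex of $X$ has out-degree at least $k+g$, and every vertex of $D$ has at most $k$ in-neighbors in $X$;
\item every vertex of $Y$ has in-degree at least $k+g$, and every vertex of $D$ has at most $k$ out-neighbors in $Y$.
\end{enumerate}
Then $D$ has a $g$-good subgraph in which every vertex of $X$ is a tail and every vertex of $Y$ is a head.
\end{lemma}

\begin{proof}
Define the \emph{score} of a $g$-good subgraph to be the number of its tails in $X$ plus the number of its heads in $Y$. Let $F$ be a $g$-good subgraph of maximum score. Reversing all arcs exchanges the roles of $X$ and $Y$, so it suffices to show that every vertex of $X$ is a tail of $F$. Suppose that $u_0\in X$ is not.

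A \emph{state} is a pair $(H,u)$, where $H$ is a $g$-good subgraph of maximum score and $u\in X$ is not a tail of $H$. In a state, $u$ is the last vertex of a path component of $H$. Call an out-neighbor $w$ of $u$ in $D$ \emph{safe} if it is not among the last $g$ vertices of this path (all of its vertices, if there are fewer than $g$). One of these vertices is $u$ itself, so at least $k+1$ out-neighbors are safe.

If $w$ is safe, then $H+uw$ has no cycle shorter than $g$. Therefore $H$ contains an arc $xw$, as otherwise $H+uw$ would be $g$-good and have a larger score. The subgraph
\[
H'=H-xw+uw
\]
is $g$-good and has the same heads as $H$. It gains the tail $u\in X$ and loses the tail $x$. The score cannot increase, so $x\in X$, and $(H',x)$ is again a state. We call this move the \emph{rotation at $w$}.

Let $S\subseteq X$ be the set of vertices $u$ such that some state $(H,u)$ can be reached from $(F,u_0)$ by zero or more rotations, and let
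\[
T=\{w: xw\in F\text{ for some }x\in S\}.
\]
Then $u_0\in S$, and $|T|\le|S|$ because $\Delta(F)\le1$.

We claim that if $w$ is safe for a reachable state $(H,u)$, then $w\in T$. We have seen that $w$ is a head of $H$. Rotations preserve the set of heads, so $F$ contains an arc $xw$. Perform the rotations leading from $(F,u_0)$ to $(H,u)$, and then rotate at $w$. Only a rotation at $w$ changes the arc entering $w$, so the first rotation at $w$ in this sequence deletes $xw$. Hence $x\in S$ and $w\in T$, as claimed.

Now count the arcs of $D$ from $S$ to $T$. Each vertex of $S$ sends at least $k+1$ of them, by the claim. Each vertex of $T$ receives at most $k$ of them, since $S\subseteq X$. Thus
\[
(k+1)|S|\le k|T|\le k|S|,
\]
a contradiction.
\end{proof}

\subsection{Breaking long cycles}

The last lemma is essentially due to Alon \cite{Al}. We include its proof for completeness.

\begin{lemma}\label{lem:long}
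Let $m\ge1$ and $g=22m$, and let $F_1,\dots,F_m$ be arc-disjoint $g$-good subgraphs of a digraph. Then $\la(F_1\cup\dots\cup F_m)\le m+1$.
\end{lemma}

\begin{proof}
On each cycle of each $F_i$, mark $g$ arcs, and pick one of them uniformly at random, independently for different cycles. For any two marked arcs that lie on different cycles and share a vertex, consider the event that both are picked. It has probability $g^{-2}$ and is determined by two of the choices. Each arc meets at most $4m$ other arcs of the union, so each choice is used by at most $4mg$ events. Since
\[
e\cdot g^{-2}\cdot2\cdot4mg=\frac{8e}{22}<1,
\]
Lemma~\ref{lem:LLL} gives an outcome in which the picked arcs form a matching $M$. Then $F_1-M,\dots,F_m-M$ and $M$ are directed linear forests that partition the union.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:directed}}

We use induction on $d$, the case $d=0$ being trivial. If $1\le d\le1000$, then every arc meets fewer than $4d$ others, so greedy coloring partitions the arcs into at most $4d\le d+100\sqrt d$ matchings.

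Now let $d>1000$. Set $m=\lfloor\sqrt d/7\rfloor$, $g=22m$ and $k=d-23m>0$, so that $k+g=d-m$. Take a partition $V_1,\dots,V_m$ from Lemma~\ref{lem:partition}. Starting with $D_1=D$, do the following for $i=1,\dots,m$. Let
\[
X_i=\{v\notin V_i: d^+_{D_i}(v)\ge d-m\},\qquad
Y_i=\{v\notin V_i: d^-_{D_i}(v)\ge d-m\},
\]
where $d^+$ and $d^-$ denote out-degree and in-degree. Both sets avoid $V_i$, so every vertex has at most $k$ in-neighbors in $X_i$ and at most $k$ out-neighbors in $Y_i$. By Lemma~\ref{lem:short}, there is a $g$-good subgraph $F_i$ of $D_i$ whose tails include $X_i$ and whose heads include $Y_i$. Delete its arcs from $D_i$ to obtain $D_{i+1}$.

We claim that $\Delta(D_{m+1})\le d':=d-m+1$. Indeed, suppose that $v$ has out-degree at least $d-m$ in $D_{m+1}$. Then $v\in X_i$ for each of the $m-1$ indices $i$ with $v\notin V_i$. So $v$ has lost at least $m-1$ outgoing arcs, and at most $d'$ remain. The same argument applies to in-degrees.

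As $d>1000$, we have $d-d'=m-1\ge\sqrt d/7-2\ge\sqrt d/25$, and hence
\[
\sqrt d-\sqrt{d'}\ge\frac{d-d'}{2\sqrt d}\ge\frac1{50}.
\]
Applying Lemma~\ref{lem:long} to $F_1,\dots,F_m$ and the induction hypothesis to $D_{m+1}$, we conclude that
\[
\la(D)\le(m+1)+d'+100\sqrt{d'}=d+2+100\sqrt{d'}\le d+100\sqrt d,
\]
which completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\Delta\ge1$. Join a new vertex to all vertices of odd degree in $G$, orient each component of the resulting graph along an Euler tour, and delete the new vertex. This gives an orientation $D$ of $G$ with $\Delta(D)\le\lceil\Delta/2\rceil$. A directed linear forest in $D$ is a linear forest in $G$, so Theorem~\ref{thm:directed} yields
\[
\la(G)\le\lceil\Delta/2\rceil+100\sqrt{\lceil\Delta/2\rceil}\le\frac\Delta2+101\sqrt\Delta.
\]
In particular, \eqref{eq:FFJ} holds with $\alpha=1/6$ and $C=101$. \qed

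\subsection{Proof of Corollary~\ref{cor:algorithm}}

Euler tours and greedy colorings take polynomial time, and the induction has at most $d$ steps, so we need only consider the three lemmas. Moser and Tardos \cite{MT} showed that in the setting of Lemma~\ref{lem:LLL}, with $N$ events, repeatedly resampling the variables of an event that occurs ends after $O(N)$ expected resamplings. This handles Lemmas~\ref{lem:partition} and~\ref{lem:long}.

For Lemma~\ref{lem:short}, start with the empty subgraph $F$ and increase its score as follows. Suppose that some $u_0\in X$ is not a tail of $F$ (the case of $Y$ is symmetric). Define states as before, but with the score of $F$ in place of the maximum score. Starting from $(F,u_0)$, store the first state $(H,u)$ found for each vertex $u$, and try every safe out-neighbor of every stored state. There are at most $|V(D)|^2$ attempts, and each gives either a state or a $g$-good subgraph of larger score.

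Suppose that no attempt increases the score, and let $S$ be the set of vertices with a stored state. Every stored state is reached through stored states, and every rotation of a stored state gives a state $(H',x)$ with $x\in S$. The claim in the proof of Lemma~\ref{lem:short} therefore holds for stored states, and the final count gives the same contradiction. Hence some attempt increases the score. After at most $|X|+|Y|$ increases, we have the required subgraph. \qed

\end{document}
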